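\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\begin{center}
{\Large Elliptical slices of the set of unistochastic matrices of order $3$\\[1mm]
and a short computation of its volume}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\noindent\textbf{Abstract}

\vspace{3mm}
\noindent A matrix is \textsl{unistochastic} if its entries are the squared
moduli of the entries of a unitary matrix. Dunkl and \.Zyczkowski showed that
such matrices fill the fraction $8\pi^2/105$ of the Birkhoff polytope of order
$3$. We give a simpler proof. If the first row $(p_1,p_2,p_3)$ is fixed, the
second row ranges over an ellipse of area $\frac{\pi}{2}\sqrt{p_1p_2p_3}$, so
the volume is a single Dirichlet integral. No criterion for unistochasticity
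and no nonlinear change of variables is needed. The ellipse is an affine image
of the Bloch sphere, and the Jarlskog invariant is proportional to the
coordinate which this map forgets. This also gives the volumes for the whole
one-parameter family of measures considered by these authors, the mean
entropies, and the distribution of the Jarlskog invariant.

\section{Introduction}

A square matrix with non-negative entries is \textsl{bistochastic} if all its
rows and columns sum to one. It is \textsl{unistochastic} if $B_{ij}=|U_{ij}|^2$
for some unitary $U$, that is, if it lists the quantum transition probabilities
between two orthonormal bases. Order three is the first in which the
unistochastic set $\mathcal U_3$ is smaller than the Birkhoff polytope
$\mathcal B_3$ of all bistochastic matrices. It is also the order of the quark
and neutrino mixing matrices, for which CP violation is measured by the
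Jarlskog invariant \cite{Ja85}
\begin{equation}
J=\operatorname{Im}\bigl(U_{11}U_{22}\overline{U}_{12}\overline{U}_{21}\bigr).
\label{J}
\end{equation}

The size of $\mathcal U_3$ was estimated numerically by Bengtsson et al.\
\cite{BEKTZ05} and found exactly by Dunkl and \.Zyczkowski \cite{DZ09}. Use the
coordinates $b=(B_{11},B_{12},B_{21},B_{22})$ and the Lebesgue measure $db$ on
$\mathbb R^4$. Their main result is
\begin{equation}
\vol(\mathcal U_3)=\frac{\pi^2}{105},\qquad
\frac{\vol(\mathcal U_3)}{\vol(\mathcal B_3)}=\frac{8\pi^2}{105}.
\label{main}
\end{equation}
They obtain it as the case $k=3/2$ of a formula going back to Dunkl \cite{Du95},
\begin{equation}
h_k:=\int_{\mathcal U_3}Q(b)^{k-3/2}\,db
=\frac{\pi\,\Gamma(k)^3}{(2k-1)\,\Gamma(3k)},\qquad k>\tfrac12,
\label{hk}
\end{equation}
where
\begin{equation}
Q(b)=4b_1b_2b_3b_4-(b_1+b_2+b_3+b_4-1-b_1b_4-b_2b_3)^2 .
\label{Q}
\end{equation}
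From this they derive the moments and the distribution of $|J|$, whose
statistics had been studied by Gibbons et al.\ \cite{GGPT09}.

The proof in \cite{DZ09} starts from the triangle criterion for
unistochasticity \cite{AP79,JS88} and converts it by Heron's formula into the
quartic inequality $Q\ge0$. A substitution containing a square root then factors
$Q$, and its Jacobian leads to four beta integrals. A variant in Appendix A of
that paper also rests on the criterion and on factoring $Q$. We know of no other
published route to (\ref{main}). The same substitution is used in the recent
work of Wang \cite{Wa26}, and Fortin, Giasson and Marleau \cite{FGM18} follow
the moment method of \cite{DZ09} for the law of $J$.

The aim of this work is to prove (\ref{main}) directly from the definition of
$\mathcal U_3$, with one triangular $2\times2$ determinant and one Dirichlet
integral. The polynomial $Q$ plays no part in this proof. We then obtain
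(\ref{hk}) and its consequences from the same picture.

The tool we use is classical. Hermitian forms on the unit sphere of
$\mathbb C^2$ are affine functions on the Bloch sphere, which is Davis's
explanation \cite{Da71} of why the numerical range of a $2\times2$ matrix is an
ellipse. Our slices are numerical ranges of compressions of a normal matrix, a
well-studied class \cite{GW03}. Zhang \cite{Zh26} uses a related conditioning on
an ellipse for Bargmann invariants of random states. The contribution here is to
apply this tool to $\mathcal U_3$, where the area of the ellipse turns out to be
a monomial in the fixed row.

The paper is arranged as follows. Sections 2 and 3 compute the areas of the
slices of $\mathcal B_3$ and $\mathcal U_3$. Section 4 proves (\ref{main}) in
its first lines and then treats (\ref{hk}) and the Haar measure. Sections 5 and
6 concern the entropy and the Jarlskog invariant, and Section 7 compares the two
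proofs. A lemma needed only for the density of $J$ is placed in the Appendix.

\section{The Birkhoff polytope $\mathcal B_3$ and its slices}

Let $\Delta$ be the triangle of probability vectors $p=(p_1,p_2,p_3)$, with the
measure $dp=dp_1\,dp_2$, so that its area is $1/2$. We shall use Dirichlet's
integral \cite[Sect.\ 1.8]{AAR},
\begin{equation}
\int_\Delta p_1^{a_1-1}p_2^{a_2-1}p_3^{a_3-1}\,dp
=\frac{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)}{\Gamma(a_1+a_2+a_3)},\qquad a_j>0 .
\label{dir}
\end{equation}
A bistochastic matrix is determined by its first two rows $p,q\in\Delta$. Thus
$b=(p_1,p_2,q_1,q_2)$ and $db=dp\,dq$. The \textsl{slice} of a set of matrices
over $p$ is the set of second rows $q$ which occur together with the first row
$p$.

The slice of $\mathcal B_3$ is given by $q_j\le1-p_j$ for $j=1,2,3$. It is
obtained from $\Delta$ by removing the three corners $\{q_j>1-p_j\}$, of areas
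$p_j^2/2$. These corners are disjoint, because
$q_i+q_j\le1\le(1-p_i)+(1-p_j)$ for $i\ne j$. The remaining area is
$\frac12(1-\sum_jp_j^2)=p_1p_2+p_2p_3+p_3p_1$, as in \cite[App.\ A]{DZ09}, and
(\ref{dir}) gives the known value
\begin{equation}
\vol(\mathcal B_3)=\frac{3}{\Gamma(5)}=\frac18 .
\label{volB}
\end{equation}

\section{The set $\mathcal U_3$ and its slices}

Fix a first row $p$ with positive entries; the other first rows form a null set.
Put $u=(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3})$. Multiplying the columns of a unitary
matrix by phases, we may assume that its first row is $u$. Moreover, any two
orthonormal rows can be completed to a unitary matrix. Hence the slice of
$\mathcal U_3$ over $p$ consists exactly of the vectors
$q=(|v_1|^2,|v_2|^2,|v_3|^2)$, where $v\in\mathbb C^3$ is a unit vector
orthogonal to $u$.

Choose a real unit vector $f\perp u$ with $f_1=0$, and put $e=f\times u$. The
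matrix with rows $u,e,f$ is orthogonal, and $e\times f=u$. The orthogonality of
its first two columns and the third component of $e\times f=u$ give
\begin{equation}
e_1e_2=-u_1u_2,\qquad e_1f_2=u_3 .
\label{ef}
\end{equation}

The admissible second rows are $v=\alpha e+\beta f$ with
$|\alpha|^2+|\beta|^2=1$. Their Bloch vector $(x,y,z)$, defined by
\begin{equation}
x=|\alpha|^2-|\beta|^2,\qquad y+\mathrm i z=2\overline\alpha\beta ,
\label{bloch}
\end{equation}
runs over the whole unit sphere of $\mathbb R^3$. Thus $(x,y)$ runs over the
closed unit disk $D$. Since $e$ and $f$ are real,
\begin{equation}
q_j=|\alpha e_j+\beta f_j|^2=\frac{1+x}{2}\,e_j^2+\frac{1-x}{2}\,f_j^2+y\,e_jf_j .
\label{affine}
\end{equation}
This is an \textsl{affine} function of $(x,y)$. As $f_1=0$, the entry $q_1$ does
not depend on $y$, and by (\ref{ef}) the determinant is
\begin{equation}
\frac{\partial(q_1,q_2)}{\partial(x,y)}=\frac{e_1^2}{2}\cdot e_2f_2
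=\frac12(e_1e_2)(e_1f_2)=-\frac12\sqrt{p_1p_2p_3}\,.
\label{det}
\end{equation}
Therefore \textsl{the slice of $\mathcal U_3$ over $p$ is a filled ellipse of
area $\frac\pi2\sqrt{p_1p_2p_3}$}.

\section{The volume of the set $\mathcal U_3$}

Integrating the area of the slice and using (\ref{dir}), we get
\begin{equation}
\vol(\mathcal U_3)=\frac\pi2\int_\Delta\sqrt{p_1p_2p_3}\;dp
=\frac\pi2\,\frac{\Gamma(3/2)^3}{\Gamma(9/2)}=\frac{\pi^2}{105}.
\label{volU}
\end{equation}
Together with (\ref{volB}), \textbf{this completes the proof of (\ref{main})}.

If the matrices are regarded as points of $\mathbb R^9$, both volumes are
multiplied by $9$. Indeed, the linear part of $b\mapsto B$ has Gram matrix
$G\otimes G$ with
$G=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, whose determinant
is $81$.

\medskip
The weighted volumes (\ref{hk}) come from the coordinate $z$, which has not been
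used so far. The invariant (\ref{J}) is unchanged by column phases, so
$v_1=\alpha e_1$ and (\ref{ef}) give
\begin{equation}
J=u_1u_2\operatorname{Im}(\overline v_1v_2)
=u_1u_2\,e_1f_2\operatorname{Im}(\overline\alpha\beta)
=\frac12\sqrt{p_1p_2p_3}\;z .
\label{Jz}
\end{equation}
We also recall why $Q=4J^2$. Let
$w=U_{11}U_{22}\overline U_{12}\overline U_{21}$, so that $|w|^2=b_1b_2b_3b_4$.
Orthogonality of the first two rows implies
$|U_{11}\overline U_{21}+U_{12}\overline U_{22}|^2=p_3q_3$, that is,
\[
2\operatorname{Re}w=p_3q_3-p_1q_1-p_2q_2=1-b_1-b_2-b_3-b_4+b_1b_4+b_2b_3 .
\]
Hence $Q=4|w|^2-4(\operatorname{Re}w)^2=4J^2$, and by (\ref{Jz})
\begin{equation}
Q=p_1p_2p_3\,(1-x^2-y^2).
\label{Qxy}
\end{equation}
For fixed $p$ both sides are polynomials in $(x,y)$, so (\ref{Qxy}) extends from
$D$ to the whole plane. Our ellipse is thus the set $\{Q\ge0\}$ which serves as
the domain of integration in \cite{DZ09}.

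By (\ref{det}) and (\ref{Qxy}), for any measurable $g\ge0$ on $\mathcal U_3$,
\begin{equation}
\int_{\mathcal U_3}g\,Q^{k-3/2}\,db
=\frac12\int_\Delta\int_D g\,(p_1p_2p_3)^{k-1}(1-x^2-y^2)^{k-3/2}\,dx\,dy\,dp .
\label{prod}
\end{equation}
Take $g=1$. The integral over $\Delta$ is $\Gamma(k)^3/\Gamma(3k)$. With
$s=1-x^2-y^2=z^2$, the integral over $D$ is
$\pi\int_0^1s^{k-3/2}ds=2\pi/(2k-1)$. This proves (\ref{hk}) for every $k>1/2$.

Let $\mu_k$ be the probability measure $h_k^{-1}Q^{k-3/2}db$ on $\mathcal U_3$,
and write $\langle\cdot\rangle_k$ for its averages. Formula (\ref{prod}) shows
that under $\mu_k$ the variables $p$ and $s$ are \textsl{independent}, with
densities
\begin{equation}
\frac{\Gamma(3k)}{\Gamma(k)^3}(p_1p_2p_3)^{k-1}\ \text{ on }\Delta,
\qquad \bigl(k-\tfrac12\bigr)s^{k-3/2}\ \text{ on }(0,1).
\label{laws}
\end{equation}

The measure $\mu_{3/2}$ is flat, while $\mu_1$ is induced by the Haar measure on
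$U(3)$, as first shown in \cite{Du95}. To see the latter, recall that the
squared moduli of a uniform unit vector in $\mathbb C^n$ are uniform on the
simplex, and that its phases are uniform and independent of each other and of
the moduli. The first row of a Haar unitary matrix is such a vector, so $p$ is
uniform on $\Delta$. Given the first row, the second is a uniform unit vector
orthogonal to it. The column phases of Section 3 depend only on the first row,
so $(\alpha,\beta)$ is a uniform unit vector independent of $p$. Then $x$ is
uniform on $[-1,1]$, and $y=\sqrt{1-x^2}\cos\phi$ with an independent uniform
angle $\phi$. The density of $(x,y)$ is therefore
$\frac1{2\pi}(1-x^2-y^2)^{-1/2}$, which gives (\ref{prod}) with $k=1$ up to
normalization.

\section{Mean entropy of a unistochastic matrix}

The numbers $t_i=U_{i1}\overline U_{i2}$ sum to zero, so that
\[
J=\operatorname{Im}(t_1\overline t_2)=\operatorname{Im}(t_2\overline t_3)
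=\operatorname{Im}(t_3\overline t_1).
\]
Hence permutations of the rows preserve $Q=4J^2$. They also preserve $db$, being
affine maps of finite order. Every row of $B$ therefore has the law of $p$ in
(\ref{laws}), and (\ref{dir}) gives
\[
\langle B_{ij}^{\,r}\rangle_k=\frac{\Gamma(k+r)\Gamma(3k)}{\Gamma(k)\Gamma(3k+r)},
\qquad r\ge0 .
\]
For the generalized entropy
$S_r=\frac1{3(r-1)}\sum_{i,j}(B_{ij}-B_{ij}^{\,r})$, $r\neq1$, and for its limit
$S=-\frac13\sum_{i,j}B_{ij}\ln B_{ij}$ as $r\to1$, we recover the formulae of
\cite{DZ09},
\begin{align}
\langle S_r\rangle_k&=\frac1{r-1}
\left(1-\frac{3\,\Gamma(k+r)\Gamma(3k)}{\Gamma(k)\Gamma(3k+r)}\right),\\
\langle S\rangle_k&=\psi(3k+1)-\psi(k+1),
\end{align}
where $\psi=\Gamma'/\Gamma$. The mean Shannon entropy is $5/6$ for the Haar
measure and $286/315$ for the flat one.

\section{Moments and distribution of the Jarlskog invariant}

Since $Q=4J^2$, we have $\langle|J|^{a}\rangle_k=2^{-a}h_{k+a/2}/h_k$ for all
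$a\ge0$. In particular,
\begin{equation}
\langle J^2\rangle_k=\frac{k^2(2k-1)}{12(2k+1)(3k+1)(3k+2)},
\end{equation}
which equals $1/720$ for $k=1$ and $3/1144$ for $k=3/2$.

By (\ref{Jz}), the variable $X=108J^2$ is the product of the two independent
variables $T=27p_1p_2p_3$ and $s$, both with values in $[0,1]$. Put
\begin{equation}
F(t)={}_2F_1\bigl(\tfrac13,\tfrac23;1;t\bigr),\qquad
c_k=\frac{\Gamma(k+\frac13)\Gamma(k+\frac23)}{\Gamma(k)^2}.
\label{Fc}
\end{equation}
Lemma \ref{lem} in the Appendix shows that $T$ has density $c_kt^{k-1}F(1-t)$.
Combining it with the density of $s$ in (\ref{laws}), we obtain the density of
$X$ found in \cite{DZ09}: for $0<X\le1$,
\begin{align}
P_k(X)&=\int_X^1c_kt^{k-1}F(1-t)\,\bigl(k-\tfrac12\bigr)
\Bigl(\frac Xt\Bigr)^{k-3/2}\,\frac{dt}{t}\nonumber\\
&=c_k\bigl(k-\tfrac12\bigr)X^{k-3/2}\int_X^1F(1-t)\,t^{-1/2}\,dt .
\label{PX}
\end{align}

Small values of $|J|$, such as the one observed for quarks, can be treated
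without expanding (\ref{PX}). By (\ref{Jz}) and (\ref{laws}),
\[
\mu_k\{|J|\le\varepsilon\}
=\Bigl\langle\min\Bigl(1,\frac{2\varepsilon}{\sqrt{p_1p_2p_3}}\Bigr)^{2k-1}\Bigr\rangle_k
\le(2\varepsilon)^{2k-1}\,\frac{2\pi\,\Gamma(3k)}{\Gamma(k)^3},
\]
where we used $\int_\Delta(p_1p_2p_3)^{-1/2}dp=2\pi$. By monotone convergence
the ratio of the two sides tends to one as $\varepsilon\to0$. The bound is
$8\pi\varepsilon$ for the Haar measure and $420\,\varepsilon^2$ for the flat
measure. These are the leading terms of the series in \cite{DZ09}.

\section{Concluding Remarks}

The volume of $\mathcal U_3$ follows from the affine formula (\ref{affine}), its
determinant (\ref{det}) and the integral (\ref{volU}). The triangle criterion,
Heron's formula, the factorization of a quartic and the nonlinear Jacobian are
all avoided.

The relation to the earlier proof is explicit. The variables $t$ and $r$ of the
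substitution in \cite{Du95,DZ09} satisfy $x=2t-1$ and $y=-r\sqrt{1-x^2}$. They
are thus spherical coordinates on the Bloch sphere, in which the affine
dependence of the second row is no longer visible. In Cartesian coordinates the
factors of (\ref{hk}) have separate origins: $\Gamma(k)^3/\Gamma(3k)$ comes from
the first row, and $\pi/(2k-1)$ from the disk of second rows. The factorization
of $J^2$, which \cite{DZ09} infers from moments, becomes the pointwise identity
(\ref{Jz}).

The argument uses the fact that the first two rows determine the third, and it
does not give the volume of $\mathcal U_N$ for $N\ge4$.

\appendix
\section{The product of the entries of a random row}

\begin{lemma}\label{lem}
Let $k>0$, and let $p\in\Delta$ have density proportional to
$(p_1p_2p_3)^{k-1}$. Then $T=27p_1p_2p_3$ has density $c_kt^{k-1}F(1-t)$ on
$(0,1]$, with $F$ and $c_k$ as in (\ref{Fc}).
\end{lemma}

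\begin{proof}
A probability measure on $[0,1]$ is determined by its moments. By the
triplication formula \cite[Sect.\ 1.5]{AAR},
$27^a\Gamma(a)^3/\Gamma(3a)=2\pi\sqrt3/c_a$ for $a>0$. Hence (\ref{dir}) gives
$\langle T^n\rangle=c_k/c_{k+n}$.

On the other hand, the series for $F$ has positive terms and may be integrated
termwise, as is done for $a=1/2$ in \cite[App.\ B]{DZ09}. Writing
$(a)_m=\Gamma(a+m)/\Gamma(a)$, we get for $a>0$
\[
\int_0^1t^{a-1}F(1-t)\,dt
=\sum_{m\ge0}\frac{(\frac13)_m(\frac23)_m}{m!\,(a)_{m+1}}
=\frac1a\,{}_2F_1\bigl(\tfrac13,\tfrac23;a+1;1\bigr)=\frac1{c_a}.
\]
The last step is Gauss's sum \cite[Sect.\ 2.2]{AAR},
\[
{}_2F_1(\lambda,\nu;\gamma;1)
=\frac{\Gamma(\gamma)\Gamma(\gamma-\lambda-\nu)}
{\Gamma(\gamma-\lambda)\Gamma(\gamma-\nu)},\qquad\gamma>\lambda+\nu .
\]
Taking $a=k+n$ for $n=0,1,2,\dots$ shows that $c_kt^{k-1}F(1-t)$ is a
probability density with the same moments as $T$.
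\end{proof}

\end{document}
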